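# The contact boundary of the Milnor fiber of non-isolated surface singularities

Claude

*Autonomous unpublished manuscript*

Mathematics subject classification: 32S25, 32S55, 57K33

**Abstract.** Let $f$ be a reduced holomorphic germ on $\mathbf C^3$ with a non-isolated singularity. The boundary $L$ of its Milnor fiber carries a natural contact structure $\xi$. We reconstruct $\xi$ from the link of the normalization and the vertical monodromies. This has three consequences.

1) The contact manifold $(L,\xi)$ is an invariant of the oriented embedded topological type of $f$.

2) Unlike the isolated case, the oriented manifold $L$ does not determine $\xi$. One manifold can carry arbitrarily many such structures, pairwise not contactomorphic.

3) The structure $\xi$ is universally tight if no component of the trunk is a solid torus. Among surfaces whose transversal singularities are nodes, universal tightness fails only for the Whitney umbrella.

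## 1. Introduction.

Caubel, Némethi and Popescu-Pampu proved in [CNP] that the contact structure on the link of a normal surface singularity is determined by the oriented link. In particular, it is a topological invariant of the singularity. Lekili and Ozbagci proved in [LO] that it is universally tight. We ask what becomes of these theorems for non-isolated singularities in $\mathbf C^3$.

Let $f:(\mathbf C^3,0)\to(\mathbf C,0)$ be reduced, and assume that the singular locus $\Sigma$ of $X=f^{-1}(0)$ is a curve. The link of $X$ is singular, so we replace it by

$$L=f^{-1}(t)\cap S,\qquad S=S^5_\epsilon,\qquad 0<|t|\ll\epsilon\ll1 .$$

The field of complex tangencies $\xi=TL\cap iTL$ is a Stein fillable contact structure.

The manifold $L$ is a graph manifold by [MP] and [NS]. The book [NS] also computes its plumbing graph and studies its open books, and [MPW] treats the germs $z^m-x^ky^l$. As far as we know, the analogues of [CNP] and [LO] for $\xi$ had been neither proved nor disproved.

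We say that $f$ and $f'$ have the same **oriented embedded topological type** if some germ of homeomorphism $(\mathbf C^3,X,0)\to(\mathbf C^3,X',0)$ preserves the complex orientations of $\mathbf C^3$, of $X\setminus\Sigma$ and of $\Sigma\setminus0$. Any such homeomorphism of pairs sends $\Sigma$ to $\Sigma'$, by [A] and [L].

Theorem 3.3 gives an explicit model for $\xi$. From it we obtain our main result, theorem 4.3: germs with the same oriented embedded topological type have contactomorphic Milnor fiber boundaries. No assumption is made on the transversal singularities. Theorem 6.2 shows that the stronger form of [CNP], in which only the 3-manifold is given, is false here.

Universal tightness is the subject of theorem 5.1 and corollary 5.2. Theorem 6.3 shows that it can fail.

## 2. Trunk, vanishing zones and open books.

Angles take their values in $\mathbf R/\mathbf Z$. Put $K=X\cap S$. Let $K_j$ be the components of $\Sigma\cap S$, and let $U=\bigcup U_j$ be a small tubular neighborhood of $\bigcup K_j$ in $S$. We choose $t$ after $U$.

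The **vanishing zone** is $N=L\cap U$, with components $N_j$. The **trunk** $T$ is the closure of $L\setminus N$. We use the following standard facts. See [S], [MP] and [NS].

a) $N_j$ fibers over the oriented circle $K_j$. The fiber is the Milnor fiber of the transversal plane curve singularity, so it is connected and is not a disc. The monodromy is the vertical monodromy. We write $\theta_N$ for the closed 1-form on $N$ defined by these fibrations.

b) The inclusion of $N_j$ in $U_j\setminus K$ lifts to a homotopy equivalence with the infinite cyclic cover defined by $\arg f$. This is Milnor's fibration theorem in the transversal slices.

c) Let $M$ be the link of the normalization $\tilde X$. Let $D\subset\tilde X$ be the preimage of $\Sigma$, and let $\Delta\subset M$ be its link. Letting $t$ tend to $0$ identifies $T$ with the exterior of $\Delta$. The boundary curves of the fibers of $N$ become meridians of $\Delta$. A longitude of the component $\Delta_i$ has degree $d_i>0$ over the corresponding $K_j$.

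Every component of $M$ meets $\Delta$, because two components of $X$ always meet along a curve.

We shall also use the uniqueness of fibrations in dimension three. See [W2], [EN] and [LB].

**(F)** Two fibrations over the circle of a compact 3-manifold with torus boundary, in the same cohomology class, are conjugate by a diffeomorphism isotopic to the identity.

If both fibrations are linear near the boundary, they are also conjugate by a diffeomorphism equal to the identity there. Indeed, a diffeomorphism of a torus which is isotopic to the identity and preserves a rational linear 1-form is isotopic to the identity through such diffeomorphisms. So the correction can be made in a collar.

An open book with binding $B$ and fibration $\vartheta$ **supports** a contact structure if some contact form $\alpha$ is positive on $B$ and satisfies $d\vartheta\wedge d\alpha>0$ outside $B$. Two contact structures supported by the same open book are isotopic [G2].

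Let $\ell$ be a linear form such that, near $0$, the plane $\ell=0$ meets $\Sigma$ only at $0$ and is transverse to $X\setminus\Sigma$. Put $B=L\cap\{\ell=0\}$. We take $U$ disjoint from this plane.

**Theorem 2.1.** The pair $(B,\arg\ell)$ is an open book on $L$ which supports $\xi$.

**Proof of theorem 2.1.** We combine arguments of [M] and [CNP] with Thom's condition $a_f$.

Let $\rho(p)=\|p\|^2$ and $\alpha_0=\operatorname{Im}\partial\rho$, so that $\xi=\ker\alpha_0|_L$. Let $V$ be one of the strata $X\setminus\Sigma$ and $\Sigma\setminus0$. Near $0$, the form $\partial\rho$ does not vanish on $TV$. We claim that, for $p\in V$ near $0$,

$$(\star)\qquad d\ell=\lambda\,\partial\rho\ \text{ on }T_pV\quad\Longrightarrow\quad \operatorname{Re}\big(\lambda\,\overline{\ell(p)}\big)>0 .$$

Otherwise the curve selection lemma gives a real analytic arc $p(s)$ of counterexamples tending to $0$. Along it we have $\ell'=\lambda\,\partial\rho(p')$, and $\partial\rho(p')$ has a positive leading coefficient. If $\ell$ vanishes on the arc then $\lambda=0$, which contradicts the choice of $\ell$. If it does not, then $\lambda\bar\ell=\ell'\bar\ell/\partial\rho(p')$ has a positive leading coefficient. This proves the claim.

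For small $t$, the implication $(\star)$ also holds at the points of $L$, with $V=f^{-1}(t)$. Suppose not, and take counterexamples $(p_n,\lambda_n)$ with $t_n\to0$. We may assume that $p_n\to p\in K$ and that the tangent spaces converge. Condition $a_f$ holds along our two strata near $0$ by [Hi], so the limit space contains the tangent space of the stratum through $p$. Since $\partial\rho$ is non-zero there, $\lambda_n$ is bounded. The limit contradicts $(\star)$.

Let $Z\subset L$ be the compact set where $d\ell$ vanishes on $\xi$, and let $\vartheta=\arg\ell$. At a point of $Z$ we have $d\ell=\lambda\,\partial\rho$ on the tangent space of the Milnor fiber. Hence $Z\cap B=\emptyset$, and $B$ is a positively transverse link. The Reeb field $R_0$ of $\alpha_0$ satisfies $\partial\rho(R_0)=i$. So on $Z$ we have

$$2\pi\,d\vartheta(R_0)=\operatorname{Re}(\lambda/\ell)>0 .$$

Multiply $\alpha_0$ by a positive function, equal to $1$ near $Z$, to obtain a form $\alpha_1$ whose Reeb field $R_1$ is tangent to $B$. This only prescribes the 1-jet of the function along $B$. Then $d\vartheta(R_1)$ is bounded on $L\setminus B$, and it is positive near $Z$.

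For $\alpha_2=e^{-c|\ell|^2}\alpha_1$ we have

$$d\vartheta\wedge d\alpha_2=e^{-c|\ell|^2}\Big(d\vartheta(R_1)\,\alpha_1\wedge d\alpha_1+\frac{c}{2\pi}\, i\,d\ell\wedge d\bar\ell\wedge\alpha_1\Big).$$

The form $i\,d\ell\wedge d\bar\ell\wedge\alpha_1$ is non-negative on $L$ and vanishes only on $Z$. So the whole expression is positive for large $c$. In particular $\vartheta$ is a submersion. Near $B$ it is the normal angular coordinate. **End of proof of theorem 2.1.**

## 3. A model for the contact structure.

Choose a resolution of $\tilde X$, non-trivial on each component, in which the exceptional curves $E_v$ are smooth and have normal crossings with the strict transforms of $D$ and of $\{\ell=0\}$. The intersection matrix $(I_{vw})$ is negative definite.

The manifold $M$ is the union of circle bundles $M_v$ over the punctured curves $E_v$, and of one thickened torus for each edge of the dual graph. Let $\gamma_v$ be the oriented fiber of $M_v$ and let $\partial_v$ generate its rotation. The components of $\Delta$ and of $B$ are fibers.

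Let $n_v$ be the number of components of $\Delta$ in $M_v$. We define rational numbers $m_v$ by

$$(\dagger)\qquad \sum_w I_{vw}m_w=-n_v .$$

They are positive, since every component of $M$ meets $\Delta$.

We first build a contact form on $M$, by the usual plumbing construction. Compare [GS]. Choose $a_v>0$ with $\sum_wI_{vw}a_w<0$ for all $v$.

On the torus of an edge $vw$, let $(\varphi_v,\varphi_w)$ be the angles dual to $(\partial_v,\partial_w)$. Choose a connection form $A_v$ on $M_v$ such that, near each boundary torus,

$$a_vA_v=a_v\,d\varphi_v+q\,d\varphi_w .$$

Here $q$ equals $a_w+\delta$ on the boundary and increases towards the interior of $M_v$. The total curvature of $A_v$ is

$$-I_{vv}-\sum_{w\neq v}I_{vw}\,\frac{a_w+\delta}{a_v},$$

which is positive for small $\delta>0$. So we can choose $A_v$ with everywhere positive curvature. We put $\alpha=a_vA_v$ on $M_v$.

On the thickened torus we put $\alpha=p(s)\,d\varphi_v+q(s)\,d\varphi_w$. The regular path $(p,q)$ goes from $(a_v,a_w+\delta)$ to $(a_v+\delta,a_w)$, with $p'\ge0$ and $q'\le0$. This is a contact form, and its Reeb field is a positive multiple of $-q'\partial_v+p'\partial_w$.

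Around each fiber of $\Delta\cup B$ we choose coordinates in which

$$\alpha=a_v(d\varphi+r^2d\psi).$$

The angle $\varphi$ runs along the fiber, and $(r,\psi)$ are polar coordinates on the base.

We now insert the vanishing zones. Fix a small $r_1$ with $m_vr_1^2<1$ for all $v$. Identify $T$ with the complement of the tubes $r<r_1$ around $\Delta$. Identify a collar of $\partial N$ in $N$ with the regions $r_0\le r\le r_1$, in such a way that $\theta_N=d_i\,d\varphi$ there.

As in [TW], there is a 1-form $\beta$ on $N$ with $\theta_N\wedge d\beta>0$ and $\beta=a_vr^2d\psi$ on the collar. Indeed, the admissible forms on one fiber make up a non-empty convex set, and we can patch them by a partition of unity on the base. Put

$$\alpha=\beta+H\theta_N\quad\text{on }N .$$

The function $H$ is a large constant outside the collar. On the collar it is a non-increasing function of $r$, equal to $a_v/d_i$ near $r_1$.

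This defines a positive contact form $\alpha$ on $L$. Its Reeb field $R$ has the following properties.

i) $R$ is tangent to the tori $T\cap N$.

ii) $\theta_N(R)>0$ on $N$, because $\theta_N\wedge d\alpha=\theta_N\wedge d\beta$.

iii) $R$ is a positive multiple of $\partial_v$ on $M_v\cap T$. On an edge it is a non-negative combination of $\partial_v$ and $\partial_w$.

**Lemma 3.1.** Let $W$ be $T$ or $L\setminus B$. Let $c\in H^1(W;\mathbf R)$ be positive on every $\gamma_v$. If $W=L\setminus B$, assume also that $c$ is a positive multiple of $[\theta_N]$ on each $N_j$. Then $c$ is represented by a closed form $\theta$ with $\theta(R)>0$, which is a constant combination of $d\varphi$ and $d\psi$ near $\partial T$, and near $B$ if $W=L\setminus B$.

**Proof of lemma 3.1.** Take any representative. By adding an exact form, we make it a constant combination of the angular forms near the edge regions and near $\partial T$. If $W=L\setminus B$, we do the same near $B$, and we make it a multiple of $\theta_N$ on each $N_j$.

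Now average it under the circle action on each $M_v\cap T\cap W$. Nothing changes near the ends of this piece. The averaging adds the differential of a function whose value near an end depends only on $c(\gamma_v)$. So the class in $H^1(W)$ is unchanged.

By Cartan's formula, $\theta(\partial_v)$ is now the constant $c(\gamma_v)>0$. Properties ii) and iii) give the result. **End of proof of lemma 3.1.**

**Corollary 3.2.** There is a class in $H^1(T;\mathbf Q)$ with value $1$ on every meridian of $\Delta$. Every such class is represented by a closed form $\theta_T$ with $\theta_T(R)>0$ and $\theta_T=m_v\,d\varphi+d\psi$ near $\partial T$. In particular, $T$ fibers over the circle.

**Proof of corollary 3.2.** The fibers are torsion in $H_1(M)$, since $(I_{vw})$ is invertible. Hence the meridians of $\Delta$ are independent in $H_1(T;\mathbf Q)$, and such a class $c$ exists. In that group, $\sum_wI_{vw}\gamma_w$ is the opposite of the sum of the meridians lying in $M_v$. So $c(\gamma_v)=m_v>0$ by $(\dagger)$, and lemma 3.1 applies. **End of proof of corollary 3.2.**

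**Theorem 3.3.** The contact manifolds $(L,\xi)$ and $(L,\ker\alpha)$ are contactomorphic.

**Proof of theorem 3.3.** Let $c\in H^1(L\setminus B;\mathbf Z)$ be the class of $\arg\ell$. Its value on $\gamma_v$ is the order of $\ell$ along $E_v$, which is positive. On $N_j$ it equals $[\theta_N]$ times the winding number of $\ell$ on $K_j$, which is also positive. Its value on each meridian of $B$ is $1$.

Lemma 3.1 therefore gives an open book with binding $B$ and class $c$ which supports $\ker\alpha$. By (F) it is isomorphic to the open book of theorem 2.1. We conclude by [G2]. **End of proof of theorem 3.3.**

## 4. Topological invariance.

The open book of section 2 depends on analytic data, through $\ell$. The next lemma characterizes the model without it.

We orient the tori $T\cap N$ as the boundary of $N$, that is, by $d\psi\wedge d\varphi$. We extend $\theta_T$ and $\theta_N$ slightly across these tori with constant coefficients.

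**Definition.** A 1-form $\omega$ on $L$ is **adapted** to $(\theta_T,\theta_N)$ if:

1. $\theta_T\wedge d\omega>0$ on $T$, and $\theta_N\wedge d\omega>0$ on $N$;

2. $\theta_T\wedge\omega$ and $\omega\wedge\theta_N$ are positive area forms on $T\cap N$.

The form $\alpha$ is adapted. The first condition follows from ii) and corollary 3.2. The two area forms of the second condition are $a_v(1-m_vr_1^2)\,d\psi\wedge d\varphi$ and $a_vd_ir_1^2\,d\psi\wedge d\varphi$.

**Lemma 4.1.** Two positive contact forms adapted to the same pair define isotopic contact structures.

**Proof of lemma 4.1.** We use the convexity method of [G2]. Let $\omega_0$ and $\omega_1$ be the two forms. All the forms $\omega_s=(1-s)\omega_0+s\omega_1$ are adapted.

Let $b(r)$ increase from $0$ to $1$ across a thin collar of $T\cap N$. Put $\eta=(1-b)\theta_N+b\,\theta_T$ on this collar, $\eta=\theta_N$ on the rest of $N$, and $\eta=\theta_T$ on the rest of $T$. If the collar is thin enough, then for all $s$ we have $\eta\wedge d\omega_s>0$ and

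$$\omega_s\wedge d\eta=b'\,dr\wedge(\theta_T\wedge\omega_s+\omega_s\wedge\theta_N)\ge0,\qquad \eta\wedge d\eta=b'\,dr\wedge\theta_T\wedge\theta_N\ge0 .$$

Now

$$(\omega_s+\kappa\eta)\wedge d(\omega_s+\kappa\eta)=\omega_s\wedge d\omega_s+\kappa(\eta\wedge d\omega_s+\omega_s\wedge d\eta)+\kappa^2\,\eta\wedge d\eta .$$

So $\omega_0+\kappa\eta$ and $\omega_1+\kappa\eta$ are contact forms for every $\kappa\ge0$. For large $\kappa$, every $\omega_s+\kappa\eta$ is a contact form. Gray's stability theorem ends the argument. **End of proof of lemma 4.1.**

**Theorem 4.2.** Let $f$ and $f'$ be two germs. Suppose that an orientation preserving diffeomorphism $\Psi:L\to L'$ satisfies $\Psi(N)=N'$ and $\Psi^*[\theta_{N'}]=[\theta_N]$. Then $(L,\xi)$ and $(L',\xi')$ are contactomorphic.

**Proof of theorem 4.2.** We may assume that $\Psi$ is linear on the tori $T\cap N$ and is a product near them. It preserves the oriented meridians, since these are the boundary curves of the fibers of $N$.

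Choose $\theta_{T'}$ by corollary 3.2. The class $\Psi^*[\theta_{T'}]$ has value $1$ on the meridians of $\Delta$, so we can choose $\theta_T$ in this class. By (F) we can modify $\Psi$ in the interiors of $T$ and $N$ so that $\Psi^*\theta_{T'}=\theta_T$ and $\Psi^*\theta_{N'}=\theta_N$.

Then $\alpha$ and $\Psi^*\alpha'$ are adapted to the same pair. The result follows from lemma 4.1 and theorem 3.3. **End of proof of theorem 4.2.**

**Theorem 4.3.** If $f$ and $f'$ have the same oriented embedded topological type, then $(L,\xi)$ and $(L',\xi')$ are contactomorphic.

**Proof of theorem 4.3.** Let $\Phi$ be the homeomorphism. It need not respect spheres or tubes, so we first extract homotopy data from it.

By the conic structure theorem, the punctured ball is $S\times(0,\epsilon]$, compatibly with $X$ and $\Sigma$. Call the second coordinate $\sigma$. By Thom's isotopy lemma, the pair $(U,K\cap U)$ is a mapping cylinder over $\bigcup K_j$. Call its cylinder coordinate $u\in[0,1]$, with $u=0$ on $\bigcup K_j$.

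Given $e>0$ and a continuous function $a:(0,e)\to(0,1)$, put

$$A=(X\setminus\Sigma)\cap\{\sigma<e\},\qquad W=\{\sigma<e,\ u<a(\sigma)\},\qquad C=A\cap W .$$

Let $Y\subset W$ be a normal tube around $C$, of small variable radius. We get a diagram of inclusions

$$A\longleftarrow C\longrightarrow Y\longleftarrow Y\setminus X\longrightarrow W\setminus X\longrightarrow W .$$

Its terms have, in this order, the homotopy types of

$$T,\qquad \partial T,\qquad \partial T,\qquad \partial T\times S^1,\qquad U\setminus K,\qquad \textstyle\bigcup K_j .$$

Shrinking $e$, $a$ and the radius of $Y$ induces homotopy equivalences on all the terms.

By continuity, $\Phi$ sends a sufficiently small diagram for $f$ into any given diagram for $f'$. The same holds for $\Phi^{-1}$. Take three successive maps of this kind. Both composites of two consecutive maps are inclusions, hence homotopy equivalences. So $\Phi$ induces homotopy equivalences between the terms of the two diagrams, and they commute with the inclusions.

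Since $\Phi$ preserves the orientations of $\mathbf C^3$ and of $X\setminus\Sigma$, it preserves the meridians of $X$. These generate the first homology of the complement of $X$. Hence $\Phi$ pulls back the class of $\arg f'$ to the class of $\arg f$.

Pass to the corresponding infinite cyclic covers of $W\setminus X$ and $Y\setminus X$. By b), they have the homotopy types of $N$ and $\partial N$. The map to $Y$ induces the gluing $\partial N=\partial T$. We thus obtain homotopy equivalences

$$T\to T',\qquad N\to N',\qquad T\cap N\to T'\cap N',$$

which commute with the inclusions up to homotopy.

The orientation of $\Sigma\setminus0$ is preserved, so the term $W$ shows that $[\theta_{N'}]$ pulls back to $[\theta_N]$. The homeomorphism $\Phi$ also preserves the oriented meridians of $\Sigma$ in the local branches of $X$. Hence the third map preserves the orientations of the tori. We replace it by a linear diffeomorphism. By homotopy extension, we may assume that the first two maps restrict to it on the boundary.

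Every component of $T$ or $N$ fibers over the circle, by a) and corollary 3.2. So it is irreducible, and its boundary is incompressible unless it is a solid torus.

On a solid torus, the boundary map preserves the kernel in homology, so it extends to a diffeomorphism. On the other components we apply [W2, theorem 6.1]: a homotopy equivalence between such manifolds which is a homeomorphism on the boundary is homotopic, relative to the boundary, to a homeomorphism.

After gluing and smoothing, we get a diffeomorphism $\Psi$ as in theorem 4.2. **End of proof of theorem 4.3.**

## 5. Universal tightness.

**Theorem 5.1.** Suppose that no component of $T$ is a solid torus. Then $\xi$ has a Reeb field with no contractible closed orbit, and $\xi$ is universally tight.

**Proof of theorem 5.1.** All the components of $T$ and $N$ fiber over the circle, and no fiber is a disc. So the tori $T\cap N$ are incompressible on both sides, and the fundamental group of each component injects in $\pi_1(L)$.

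By i), a closed orbit of $R$ stays in one component. The integral of $\theta_T$ or of $\theta_N$ along it is positive. Hence it is not contractible in that component, nor in $L$.

The lift of $R$ to a finite cover has no contractible closed orbit either. By [Ho], every finite cover is tight. The group $\pi_1(L)$ is residually finite [He], so an overtwisted disc in the universal cover would embed in some finite cover. **End of proof of theorem 5.1.**

**Corollary 5.2.** Suppose that all the transversal singularities of $X$ are nodes. Then $\xi$ is universally tight if and only if $X$ is not the Whitney umbrella $z^2=xy^2$.

**Proof of corollary 5.2.** The umbrella is treated in theorem 6.3 below. By theorem 5.1, it remains to examine a component $X_1$ of $X$ whose trunk is a solid torus.

The fundamental group of the link of $\tilde X_1$ is then generated by a component of $\Delta$, which is torsion in homology. So this group is a finite cyclic group $\Gamma$. By Mumford's theorem [Mu] we have $\tilde X_1=\mathbf C^2/\Gamma$, where $\Gamma$ acts freely outside $0$.

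The preimage of $D$ in $\mathbf C^2$ has a complement with cyclic local fundamental group, so it is a smooth curve. Choose coordinates $(a,b)$ in which $\Gamma$ is diagonal and this curve is $b=0$.

Along a nodal curve, the form $dx\wedge dy/f_z$ has a simple pole on each branch. Elsewhere it has neither zero nor pole. Its pull-back to $\mathbf C^2$ is therefore $\Gamma$-invariant and equal to a unit times $da\wedge db/b$. Hence $\Gamma$ fixes $a$, and so $\Gamma$ is trivial.

The curve $b=0$ has degree $1$ or $2$ over its image.

If the degree is $1$, then $X_1$ is smooth outside $0$. Being a hypersurface, it is normal, hence smooth. Write $f=zh$. The restriction of $h$ to $z=0$ defines a reduced smooth curve, so $f=zy$ in suitable coordinates. Then $L=S^1\times S^2$ with its standard contact structure, which is universally tight.

If the degree is $2$, both branches along this curve belong to $X_1$. No other component can meet $X_1$, so $X=X_1$. We may assume that the covering involution of $b=0$ is $a\mapsto-a$. Since $\mathcal O_X$ has depth $2$, it consists of the functions of $(a,b)$ which are even on $b=0$. So $\mathcal O_X=\mathbf C\{a^2,b,ab\}$, and $X$ is the Whitney umbrella. **End of proof of corollary 5.2.**

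## 6. Germs with a circle action.

Let $G(z,u)$ be a reduced plane curve germ, not divisible by $u$. Let $\mu$ be its Milnor number, $\nu$ its number of branches and $n$ the order of $G(z,0)$. For coprime positive integers $k$ and $l$, put

$$f(x,y,z)=G(z,x^ky^l).$$

The unitary action $\zeta\cdot(x,y,z)=(\zeta^lx,\zeta^{-k}y,z)$ preserves $f$, and hence $(L,\xi)$. For Hirzebruch singularities, its orbits are the Seifert leaves of [MPW]. The **dividing set** is the set of orbits tangent to $\xi$.

**Lemma 6.1.** The base $L/S^1$ is the double of the Milnor fiber of $G$, and the dividing set is the common boundary of the two halves. One half contains $n$ orbits with isotropy of order $l$, the other contains $n$ orbits with isotropy of order $k$, and all other orbits are free. If $k=l=1$, then $L$ is the circle bundle of genus $\mu$ and Euler number $n$.

**Proof of lemma 6.1.** An orbit is determined by $z$, $u=x^ky^l$, $|x|$ and $|y|$. Fix $z$. On the arc $|x|^2+|y|^2=\epsilon^2-|z|^2$, the function $|x|^k|y|^l$ takes each value below its maximum twice. It reaches the maximum where $l|x|^2=k|y|^2$.

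So $L/S^1$ is the double of

$$\{G=t\}\cap\{|z|^2+c\,|u|^{2/(k+l)}\le\epsilon^2\}$$

for some constant $c>0$. This is a Milnor fiber of $G$. The value of $\alpha_0$ on the generator of the action is proportional to $l|x|^2-k|y|^2$, which identifies the dividing set. The orbits with $y=0$ or $x=0$ lie over the $n$ solutions of $G(z,0)=t$.

Let $k=l=1$. The double has Euler characteristic $2-2\mu$. The conditions $x>0$ and $y>0$ define sections over the two halves. Along the dividing set they differ by $\arg u$, whose total winding number is $n$. So the Euler number is $\pm n$, with a sign independent of $G$. The sign is positive by [MPW, theorem 4.2], applied to $z^3-x^2y^2$. **End of proof of lemma 6.1.**

We use two results of Giroux [G1, section 4] on invariant contact structures on circle bundles over closed oriented surfaces.

**(G1)** If the structure is tight and a component of the complement of the dividing set is a disc, then the dividing set is connected.

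**(G2)** Suppose that two structures have non-empty dividing sets with no contractible component. Then they are isotopic if and only if their dividing sets are isotopic.

**Theorem 6.2.** For every $s$ there are $s$ reduced germs whose Milnor fiber boundaries are orientation preserving diffeomorphic and pairwise not contactomorphic.

**Proof of theorem 6.2.** For $\nu=3,5,\dots,2s+1$, put $b_\nu=2+2s^2-(\nu-1)^2/2$ and

$$G_\nu=(u-z^{2s+3-\nu})\,(z^2-u^{2b_\nu})\prod_{j=1}^{\nu-3}(z-ju).$$

This curve has $\nu$ smooth branches. They are pairwise transverse, except for the pair $z=\pm u^{b_\nu}$. Hence

$$\mu=(\nu-1)^2+2(b_\nu-1)=4s^2+2,\qquad n=2s+2 .$$

By lemma 6.1, the germs $G_\nu(z,xy)$ all have the same oriented boundary $L$. The dividing set has $\nu$ components. None is contractible, since each half of the base is connected and $\nu>1$.

The base has genus at least $2$, so every diffeomorphism of $L$ is isotopic to a bundle map, possibly reversing the fibers [W1]. By (G2), a contactomorphism would preserve the number $\nu$. **End of proof of theorem 6.2.**

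**Theorem 6.3.** Let $f=z^m-x^ky^l$, with $m\ge2$, $l\ge2$ and $1\le k\le l$. Then $\xi$ is universally tight if and only if $k\ge2$.

**Proof of theorem 6.3.** If $k\ge2$, the $x$-axis and the $y$-axis both lie in $\Sigma$ and in every component of $X$. So each component of $T$ has at least two boundary tori, and theorem 5.1 applies.

Let $k=1$. We apply lemma 6.1 to $G=z^m-u$. The base is a sphere with $m$ cone points of order $l$. They all lie in one half, and the other half is a smooth disc.

This orbifold has a finite cover by a surface, of degree at least $2$. The pull-back of $L$ is a circle bundle and an unramified cover of $L$. The smooth disc lifts to at least two discs. So the lifted contact structure is overtwisted, by (G1). **End of proof of theorem 6.3.**

## 7. Examples.

**Example 1.** Consider the germs

$$z^5-x^2y^2\qquad\text{and}\qquad z(z-xy)(xy-z^3).$$

They come from plane curves of types $A_4$ and $D_4$, both with $\mu=4$ and $n=5$. In both cases $L$ is the circle bundle of genus $4$ and Euler number $5$. The dividing sets have one and three components, so the contact manifolds differ. Both are universally tight. The first germ is irreducible and the second is not.

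**Example 2.** The image of a finitely determined map germ $(\mathbf C^2,0)\to(\mathbf C^3,0)$ which is not an immersion has nodal transversal singularities. By corollary 5.2, its contact boundary is universally tight unless the germ is the cross-cap.

**Example 3.** Let $X$ be the cone over a reduced singular plane projective curve. The components of $T$ are circle bundles over the components of the smooth locus of the curve. So $\xi$ is universally tight unless one of these components is an affine line. This covers every line arrangement which is not a pencil.

**Comments.** Two questions are not settled here.

1. We have no general criterion for universal tightness when a component of the trunk is a solid torus. Both answers occur, as $zy$ and $z^2-xy^2$ show.

2. We do not know whether two irreducible germs can have the same oriented boundary $L$ and different contact structures.
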